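\documentclass[11pt]{article}
\usepackage{amsmath}

\title{A short proof of the Feinstein--Kamowitz theorem on endomorphisms
of algebras of infinitely differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a simpler proof of the main result of Feinstein and
Kamowitz \cite{fk}: their sufficient condition for a self-map of a compact
plane set to induce an endomorphism of a Dales--Davie algebra, together with
its converse. Both directions come from one lemma, which is proved by
induction from the product rule and the first-order chain rule.

Fix a perfect, compact set $X\subset{\bf C}$. Derivatives of functions on $X$
are limits of difference quotients taken within $X$, and $D^\infty(X)$
consists of the functions having derivatives of all orders. The product and
chain rules hold with their usual proofs, so $f\circ\phi\in D^\infty(X)$
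whenever $f,\phi\in D^\infty(X)$ and $\phi(X)\subseteq X$.

A sequence of positive numbers $M_n$ is a {\it weight} if the numbers
$w_n=n!/M_n$ satisfy $w_0=1$ and $w_{m+n}\le w_mw_n$. The weight is
{\it nonanalytic} if $w_n^{1/n}\to0$, that is, if
\[ g(x)=\sum_{n=0}^\infty w_nx^n \]
converges for every $x$. Writing $\|\cdot\|$ for the sup norm on $X$, the
algebra of Dales and Davie \cite{dd} is
\[ D(X,M)=\Big\{f\in D^\infty(X):
   \|f\|_D=\sum_{n=0}^\infty\frac{\|f^{(n)}\|}{M_n}<\infty\Big\}. \]
It may be incomplete. A map $\phi:X\to X$ {\it induces an endomorphism} if
$f\circ\phi\in D(X,M)$ for every $f\in D(X,M)$. The analyticity condition
placed on $\phi$ in \cite{fk} is
\begin{equation}\label{an}
 \limsup_{k\to\infty}\Big(\frac{\|\phi^{(k)}\|}{k!}\Big)^{1/k}<\infty .
\end{equation}
It holds in particular if $\phi$ extends analytically to a neighborhood
of $X$.

The sufficient condition (Theorem 1 below) and its converse (Theorem 4) were
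found by Kamowitz \cite{k} for $[0,1]$ and extended to plane sets in
\cite{fk}. There, sufficiency is proved by expanding $(f\circ\phi)^{(n)}$
with Fa\`a di Bruno's formula and summing over partitions by means of a
generating function identity. The converse is given in outline, with its
essential lower bound referred to a separate calculation in \cite{k}.

Feinstein and Kamowitz later weakened the hypotheses of Theorem 1(b), again
using Fa\`a di Bruno's formula (\cite[Theorem 3.1]{lms},
\cite[Theorem 4]{hom}), and the extension in \cite{cfm} relies on the same
calculations. They also gave short proofs of the converse for the interval,
the disc and the circle, which do not even need (\ref{an})
(\cite[Theorem 1.2]{lms}, \cite[Theorem 10]{hom}). Those proofs use
Theorem 1(a), a fixed point theorem for compact endomorphisms, and auxiliary
self-maps special to the three sets. They do not treat general $X$.

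The argument here needs no formula for $(f\circ\phi)^{(n)}$ and no
substitution of one power series into another. It belongs to Cauchy's method
of majorants. The upper bound in our lemma is a truncated form of the
classical majorant estimate for a composite function, for which see \cite{lw}
and \cite[Section 4]{mv}; P\"oschel \cite[Section 4]{p} also uses majorants
to avoid Fa\`a di Bruno's formula. Our observation is that one short induction
gives both this bound and a matching lower bound, and that the theorems follow
on keeping a single term of each. The test functions $F_R$ in Part B, and the
use of the growth of $g$, come from \cite{k} and \cite{fk}.

Part A deals with sufficiency and Part B with necessity. The theorems are
numbered as in \cite{fk}. The proof of the main result consists of the Lemma
and the proofs of Theorems 1 and 4. We also derive Theorems 2, 3 and 5 from
the Lemma, following \cite{fk} in splitting $X$ into two pieces and in
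choosing weights recursively, and we remove the completeness assumptions from
Theorems 4 and 5. The applications to the disc in Part C of \cite{fk} go
through unchanged and are not repeated.

From now on $\phi$ denotes a self-map of $X$ belonging to $D^\infty(X)$.

\bigskip
{\bf Part A}
\medskip

For $f\in D^\infty(X)$, $z\in X$ and $r\ge0$, put
\[ S_n(f,z,r)=\sum_{k=0}^n\frac{|f^{(k)}(z)|}{k!}\,r^k,
   \qquad
   \eta_n(r)=\sum_{k=1}^n\frac{\|\phi^{(k+1)}\|}{k!}\,r^k . \]
Composition with $\phi$ acts on $S_n$ like a dilation of $r$ by the factor
$|\phi'(z)|$, with an error of at most $\eta_n(r)$ in that factor.

\medskip
{\bf Lemma:} Let $f\in D^\infty(X)$, $z\in X$, $n\ge0$ and
$r,\alpha,\beta>0$.

(i) If $|\phi'(z)|+\eta_n(r)\le\beta$, then
$S_n(f\circ\phi,z,r)\le S_n(f,\phi(z),\beta r)$.

(ii) If $|\phi'(z)|-\eta_n(r)\ge\alpha$, then
$S_n(f\circ\phi,z,r)\ge S_n(f,\phi(z),\alpha r)$.

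\medskip
{\bf Proof:} We use induction on $n$, for all $f$ and $r$ at once. When $n=0$
both sides equal $|f(\phi(z))|$, so let $n\ge1$. For $u\in D^\infty(X)$,
Leibniz's rule reads
\[ \frac{(u\phi')^{(k)}}{k!}=\phi'\,\frac{u^{(k)}}{k!}
   +\sum_{j=1}^k\frac{\phi^{(j+1)}}{j!}\,\frac{u^{(k-j)}}{(k-j)!}. \]
So for $0<t\le r$ the triangle inequality shows that $S_{n-1}(u\phi',z,t)$
lies between the two numbers $(|\phi'(z)|\pm\eta_n(r))\,S_{n-1}(u,z,t)$. Take
$u=f'\circ\phi$, so that $u\phi'=(f\circ\phi)'$. In case (i), since
$\eta_{n-1}(t)\le\eta_n(r)$, the inductive hypothesis applies to $f'$, and
\[ S_{n-1}((f\circ\phi)',z,t)\le\beta\,S_{n-1}(f'\circ\phi,z,t)
   \le\beta\,S_{n-1}(f',\phi(z),\beta t). \]
Integrating over $0<t\le r$ and adding $|f(\phi(z))|$ gives (i). In case (ii)
the same line holds with $\alpha$ for $\beta$ and both inequalities reversed.

\medskip
In (i), keep only the last term of the sum on the left and multiply by
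$w_nr^{-n}$. We find that if $|\phi'(z)|+\eta_n(r)\le\beta$, then
\begin{equation}\label{up}
 \frac{|(f\circ\phi)^{(n)}(z)|}{M_n}\le
 \sum_{m=0}^n\beta^m\,\frac{w_n}{w_m\,r^{n-m}}\,\frac{\|f^{(m)}\|}{M_m}.
\end{equation}
If $\phi$ satisfies (\ref{an}), the $\eta_n$ are the partial sums of a power
series with nonnegative coefficients, no constant term and positive radius of
convergence. In that case we fix $C,r_0>0$ such that
\[ \eta_n(r)\le Cr\qquad(n\ge0,\ 0<r\le r_0). \]

{\bf Theorem 1:} Let $M_n$ be a nonanalytic weight and let $\phi$ satisfy
(\ref{an}). Then $\phi$ induces an endomorphism of $D(X,M)$ in each of the
following cases.

(a) $\|\phi'\|<1$.

(b) $\|\phi'\|\le1$ and $A=\sup_{n\ge1}n^2M_{n-1}/M_n$ is finite.

\medskip
{\bf Proof:} Let $f\in D(X,M)$.

(a) Fix $r\in(0,r_0]$ with $\|\phi'\|+Cr\le1$. Then (\ref{up}) holds with
$\beta=1$ for all $z$ and $n$. As $w_n/w_m\le w_{n-m}$, taking the supremum
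over $z$ and summing over $n$ gives
\[ \|f\circ\phi\|_D\le g(1/r)\,\|f\|_D<\infty . \]

(b) We have $w_k/w_{k-1}\le A/k$. Also, for $m<n$, the geometric mean of
$m+1,\dots,n$ is at least $(n!)^{1/n}\ge n/e$. Hence
$w_n/w_m\le(eA/n)^{n-m}$. For $n\ge2eA/r_0$, apply (\ref{up}) with $r=2eA/n$
and $\beta=1+Cr$. Since $\beta^m\le e^{Crn}=e^{2eAC}$, we get
\[ \frac{\|(f\circ\phi)^{(n)}\|}{M_n}\le
   e^{2eAC}\sum_{m=0}^n2^{m-n}\,\frac{\|f^{(m)}\|}{M_m}. \]
The sum over these $n$ is at most $2e^{2eAC}\|f\|_D$, and only finitely many
$n$ have been left out. Thus $f\circ\phi\in D(X,M)$.

\medskip
Part (b) is stated in the stronger form of \cite{lms} and \cite{hom}. In
\cite{fk} it is assumed that $\|\phi^{(k)}\|/k!$ is bounded and that
$w_n/w_m\le B/m^{n-m}$ for $n\ge m\ge1$. The case $m=n-1$ of the latter gives
$n^2M_{n-1}/M_n\le2B$ for $n\ge2$, so that version is included.

Where $\phi$ takes values in the interior of $X$, the size of $\phi'$ does
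not matter. Let $K\subseteq X$ be compact with
$\phi(K)\subset{\rm int}(X)$. Choose $\delta_K>0$ so that the closed disc of
radius $2\delta_K$ about each point of $\phi(K)$ lies in ${\rm int}(X)$. Every
$f\in D^\infty(X)$ is holomorphic on ${\rm int}(X)$, so Cauchy's inequalities
give $S_n(f,\phi(z),\delta_K)\le2\|f\|$ for $z\in K$. Hence, if
$\eta_n(r)\le1$ and $(\|\phi'\|+1)r\le\delta_K$, part (i) of the Lemma with
$\beta=\|\phi'\|+1$ yields
\begin{equation}\label{int}
 \frac{|(f\circ\phi)^{(n)}(z)|}{M_n}\le2\,\frac{w_n}{r^n}\,\|f\|
 \qquad(z\in K).
\end{equation}
The right side is twice the term $m=0$ in (\ref{up}).

\medskip
{\bf Theorem 2:} Let $M_n$ be a nonanalytic weight. If $\phi$ satisfies
(\ref{an}) and $|\phi'|<1$ on $\phi^{-1}(\partial X)$, then $\phi$ induces an
endomorphism of $D(X,M)$.

\medskip
{\bf Proof:} By compactness there is $q\in(0,1)$ such that $\phi$ maps
$K=\{z\in X:|\phi'(z)|\ge q\}$ into ${\rm int}(X)$. Fix $r\in(0,r_0]$ with
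$q+Cr\le1$ and $(\|\phi'\|+1)r\le\delta_K$. Use (\ref{int}) on $K$, and
(\ref{up}) with $\beta=1$ off $K$. Summing as in Theorem 1(a) gives
$\|f\circ\phi\|_D\le2g(1/r)\|f\|_D$.

\medskip
The Lemma involves only finite sums, so it applies equally to maps which fail
(\ref{an}). The next result is proved in \cite{fk} for sets bounded by
finitely many piecewise smooth curves. Here $X$ is arbitrary.

\medskip
{\bf Theorem 3:} If $|\phi'|\le1$ on $\phi^{-1}(\partial X)$, then $\phi$
induces an endomorphism of $D(X,M)$ for some nonanalytic weight $M_n$.

\medskip
{\bf Proof:} For $n\ge1$ the set $K_n=\{z\in X:|\phi'(z)|\ge1+1/n\}$ is mapped
into ${\rm int}(X)$. Choose $r_n\in(0,1/n]$ with $\eta_n(r_n)\le1/n$ and
$(\|\phi'\|+1)r_n\le\delta_{K_n}$. Starting from $w_0=1$, take each $w_n>0$ so
small that
\begin{equation}\label{w}
 w_n\le w_mw_{n-m}\quad(0<m<n),\qquad
 w_n\le w_m(r_n/2)^{n-m}\quad(0\le m<n).
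\end{equation}
Then $w_n^{1/n}\le1/(2n)$, so $M_n=n!/w_n$ is a nonanalytic weight. With
$r=r_n$, use (\ref{int}) on $K_n$, and (\ref{up}) with $\beta=1+2/n$ off
$K_n$. This gives
\[ \frac{\|(f\circ\phi)^{(n)}\|}{M_n}\le
   e^2\sum_{m=0}^n2^{m-n}\,\frac{\|f^{(m)}\|}{M_m}, \]
which also holds for $n=0$. Hence $\|f\circ\phi\|_D\le2e^2\|f\|_D$.

\bigskip
{\bf Part B}
\medskip

The converse comes from the other half of the Lemma. Let $b\in X$ and
$c=\phi(b)$. In (ii), keep only the last term of the sum on the right and
multiply by $w_nr^{-n}$. We find that if $|\phi'(b)|-\eta_n(r)\ge\alpha>0$,
then
\begin{equation}\label{down}
 \alpha^n\,\frac{|f^{(n)}(c)|}{M_n}\le
 \sum_{m=0}^n\frac{w_n}{w_m\,r^{n-m}}\,\frac{\|(f\circ\phi)^{(m)}\|}{M_m}.
\end{equation}
As in \cite{fk}, the point $c$ has an {\it external circular tangent} if some
open disc disjoint from $X$ has closure meeting $X$ exactly at $c$.

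\medskip
{\bf Theorem 4:} Let $M_n$ be a nonanalytic weight for which $D(X,M)$ is
complete, and let $\phi$ satisfy (\ref{an}). If $|\phi'(b)|>1$ and
$c=\phi(b)$ has an external circular tangent, then $\phi$ does not induce an
endomorphism of $D(X,M)$.

\medskip
{\bf Proof:} Fix $r\in(0,r_0]$ with $\alpha=|\phi'(b)|-Cr>1$. Summing
(\ref{down}) over $n$ and using $w_n/w_m\le w_{n-m}$, we obtain, with
$L=g(1/r)$,
\begin{equation}\label{gain}
 \sum_{n=0}^\infty\alpha^n\,\frac{|f^{(n)}(c)|}{M_n}\le L\,\|f\circ\phi\|_D
 \qquad(f\in D^\infty(X)).
\end{equation}

Let the tangent disc have center $c+e^{i\theta}/R_0$ and radius $1/R_0$. For
$R\ge R_0$ it contains the open disc with center $c+e^{i\theta}/R$ and radius
$1/R$. Therefore
\[ F_R(z)=\frac1{1-Re^{-i\theta}(z-c)} \]
satisfies $|F_R|\le1=F_R(c)$ on $X$. Since
$F_R^{(n)}=n!\,(Re^{-i\theta})^nF_R^{n+1}$, we have
$\|F_R^{(n)}\|=|F_R^{(n)}(c)|=n!R^n$. So $\|F_R\|_D=g(R)$, while for $f=F_R$
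the left side of (\ref{gain}) is $g(\alpha R)$.

If $\phi$ induced an endomorphism, it would be bounded by the closed graph
theorem, since convergence in norm implies pointwise convergence. Then
(\ref{gain}) would give a constant $Q$ with $g(\alpha R)\le Qg(R)$ for all
$R\ge R_0$. Iterating,
\[ w_NR_0^N\alpha^{kN}\le g(\alpha^kR_0)\le Q^kg(R_0)\qquad(k,N\ge0). \]
This is false when $\alpha^N>Q$ and $k$ is large.

\medskip
Remark: Completeness can be dropped. Indeed, (\ref{gain}) and the functions
$F_R$ yield an explicit $f\in D(X,M)$ with $f\circ\phi\notin D(X,M)$. The last
step above shows that $g(\alpha R)/g(R)$ is unbounded on $[R_0,\infty)$.
Choose $R_j\ge R_0$ with $g(\alpha R_j)\ge2^jg(R_j)$, and put
\[ f=\sum_{j=1}^\infty a_jF_{R_j},\qquad a_j=\frac{2^{-j}}{g(R_j)}. \]
As $w_nR^n\le g(R)$, we have $\sum_ja_jR_j^n\le1/w_n$ for every $n$. The
identity
\[ F_R(z)-F_R(\zeta)=Re^{-i\theta}(z-\zeta)F_R(z)F_R(\zeta) \]
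bounds the difference quotients of $F_R$ on $X$ by $R$, and hence those of
$F_R^{(n)}$ by $(n+1)!R^{n+1}$. By dominated convergence, the series for $f$
may be differentiated term by term any number of times. Thus $\|f\|_D\le1$ and
$|f^{(n)}(c)|=n!\sum_ja_jR_j^n$. The left side of (\ref{gain}) is then
$\sum_ja_jg(\alpha R_j)=\infty$, so $f\circ\phi\notin D(X,M)$.

Consequently the last theorem does not need the assumption, made in
\cite{fk}, that $D(X,M)$ is complete for every nonanalytic weight.

\medskip
{\bf Theorem 5:} Suppose that $|\phi'(b)|>1$ and that $\phi(b)$ has an
external circular tangent. Then for some nonanalytic weight $M_n$, the map
$\phi$ belongs to $D(X,M)$ but does not induce an endomorphism of it.

\medskip
{\bf Proof:} Fix $\alpha$ with $1<\alpha<|\phi'(b)|$, and for $n\ge1$ choose
$r_n\in(0,1/n]$ with $\eta_n(r_n)\le|\phi'(b)|-\alpha$. Choose $w_n$ as in
(\ref{w}), requiring also that $w_n\|\phi^{(n)}\|/n!\le2^{-n}$ for $n\ge1$.
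Then $M_n=n!/w_n$ is a nonanalytic weight and $\phi\in D(X,M)$. Summing
(\ref{down}), with $r=r_n$ for $n\ge1$, gives (\ref{gain}) with $L=2$. The
Remark now supplies $f\in D(X,M)$ with $f\circ\phi\notin D(X,M)$.

\medskip
Two questions are left unanswered by this argument.

1. For a prescribed nonanalytic weight, can (\ref{an}) be replaced in
Theorem 1 by the necessary condition $\phi\in D(X,M)$? Versions of this
question appear in \cite{fk}, \cite{hom} and \cite{cfm}.

2. Inequality (\ref{gain}) uses nothing about the shape of $X$. At which
boundary points without an external circular tangent does Theorem 4 still
hold?

\end{document}
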